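\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1.1in]{geometry}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\msH}{{\mathscr H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ep}{\epsilon}
\newcommand{\jj}{\langle j\rangle}
\newcommand{\sfq}{{\mathsf q}}
\newcommand{\sfp}{{\mathsf p}}
\newcommand{\sfs}{{\mathsf s}}
\newcommand{\sfd}{{\mathsf d}}
\newcommand{\sfh}{{\mathsf h}}
\newcommand{\sfL}{{\mathsf L}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
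\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Absence of flat bands in TBG]{Absence of flat bands in the Bistritzer--MacDonald model of twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all flat bands of the Bistritzer--MacDonald (BM) Hamiltonian of twisted bilayer graphene with its standard tunneling potentials. The only ones are the zero-energy bands of the chiral model at its magic angles. As soon as the $AA'/BB'$ tunneling is non-zero, the spectrum is purely absolutely continuous, whatever the values of the two coupling constants. This solves Open Problem 3 of Zworski's survey for the BM potentials; for general potentials the statement is known to be false. If the rotation of the Dirac cones is retained, the result holds at every twisting angle when the $AA'/BB'$ tunneling is at most as strong as the $AB'/BA'$ tunneling, which is the physical range. The proof computes a superexponentially small tunneling amplitude at large complex quasimomentum.
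\end{abstract}

\maketitle

\section{Introduction}

Two sheets of graphene, twisted against each other by about $1.1^\circ$, become superconducting \cite{C18}. Bistritzer and MacDonald \cite{BM11} had singled out this \emph{magic angle} because two Bloch bands of their continuum model become very narrow there. In this article we ask whether a band of that model can ever be exactly flat.

The BM Hamiltonian (see \S\ref{s:model}) consists of two Dirac operators, one for each sheet, coupled by two periodic potentials:
\begin{enumerate}
\item the chiral potential $U$, of strength $\alpha_1$, which describes $AB'/BA'$ tunneling;
\item the anti-chiral potential $V$, of strength $\alpha_0$, which describes $AA'/BB'$ tunneling.
\end{enumerate}
In \cite{BM11} one has $\alpha_0=\alpha_1$, and lattice relaxation lowers the ratio $\alpha_0/\alpha_1$ to about $0.7$. The twisting angle determines the size of $\alpha_0,\alpha_1$, and it also rotates the two Dirac operators by $\pm\theta/2$. This rotation is kept in \cite{BM11,BKZ}. Most of the mathematical literature drops it, which amounts to taking $\theta=0$ below.

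The \emph{chiral model} $\alpha_0=0$ has an exactly flat band at energy zero when $\alpha_1$ belongs to a discrete set $\mathcal A$ \cite{TKV19,BEWZ22,WL21}, whereas the \emph{anti-chiral model} $\alpha_1=0$ does not \cite{BEWZ21}. Becker, Kim and Zhu \cite{BKZ} found the same contrast in strong magnetic fields, where chiral tunneling preserves the peaks of the density of states and anti-chiral tunneling broadens them. For the full model, Zworski \cite[Open Problem 3]{Z23} asked for a proof that there are no flat bands when $\alpha_0\neq0$, or for a counterexample.

The known results concern the two central bands. They were expanded for small $\alpha_0$ in \cite{BZ23}, and by \cite{BQTWY} they have Dirac cones outside a locally finite union of curves and points in the $(\alpha_0,\alpha_1)$-plane. The closest work is that of Huang and Stubbs \cite{HS26}. They constructed potentials $V$ with all the required symmetries for which the flat band survives for every $\alpha_0$, so that no argument based on symmetry alone can exclude flat bands. For the standard potentials and simple $\alpha_1\in\mathcal A$, they proved that the central bands are not flat when $\alpha_0$ avoids an unspecified discrete set.

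We show that for the standard potentials there are no exceptions. For $\theta=0$ and all real $\alpha_0,\alpha_1$, \emph{the BM Hamiltonian has a flat band at energy $E$ if and only if $\alpha_0=0$, $\alpha_1\in\mathcal A$ and $E=0$.} The same holds for every $\theta$ when $|\alpha_0|\le|\alpha_1|$. This covers all bands and magic parameters of any multiplicity. It also shows that the chiral model has no flat band at non-zero energy.

The article is organized as follows.
\begin{itemize}
\item In Section \ref{s:model} we write the BM model as a hopping operator in momentum space.
\item In Section \ref{s:general} we show that, for arbitrary potentials, a flat band at any energy forces $\alpha_1\in\mathcal A$: Theorem \ref{t:general}.
\item In Section \ref{s:main} we classify the flat bands for the BM potentials: Theorem \ref{t:main}.
\item Appendix \ref{a:stokes} contains the analysis of the chiral zero modes in the complex domain, and Appendix \ref{a:strong} the additional arguments needed when $\theta=0$ and $|\alpha_0|\ge|\alpha_1|$.
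\end{itemize}

Our starting point is the method of Thomas \cite{T73}: it suffices to invert the Bloch Hamiltonian at one complex quasimomentum. For a single periodic Dirac operator in the plane this can always be done \cite{D06}. For the BM model at $\alpha_1\in\mathcal A$ the usual estimates break down, because two families of chiral zero modes, a distance $N$ apart in momentum space, stay resonant as $N\to\infty$. We show that either a power of $1/N$ lifts the degeneracy, or invertibility is decided by the tunneling between the two families, which has size $N^{-N}e^{\cO(N)}$. We then compute this tunneling matrix and prove that it is invertible. The reduction to two resonant regions is familiar from the theory of complex Fermi curves \cite{FKT03}, and as in \cite{BKZ} we use a Grushin problem \cite{SZ07}. Extracting superexponentially small quantities from shortest walks in Fourier space is an idea from the study of gaps of Hill operators \cite{AS81,DM07}. WKB methods were applied to magic angles, at large coupling, in \cite{DZZ}; here the coupling is fixed.

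\section{Introduction of the BM model}
\label{s:model}

\smallsection{Notation}
We put $\omega=e^{2\pi i/3}$, $\langle z,p\rangle=\Re z\bar p$ and $\jj=(1+j^2)^{1/2}$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $A^t$ is the transpose, without complex conjugation. Constants may depend on the parameters of the model, on the energy, and on the integer $\ell$ introduced in \S\ref{ss:grushin}.

\subsection{The Hamiltonian}
For $\alpha_0,\alpha_1\in\RR$ and $|\theta|\le\pi$, the BM Hamiltonian on $L^2(\CC;\CC^4)$ is
\[
\msH^\theta=\begin{pmatrix}H_D^\theta&T\\T^*&H_D^{-\theta}\end{pmatrix},\qquad
T(z)=\begin{pmatrix}\alpha_0V(z)&\alpha_1\overline{U(-z)}\\ \alpha_1U(z)&\alpha_0V(z)\end{pmatrix},
\]
where $H_D^\theta=e^{-i\theta\sigma_3/4}(\sigma_1D_{x_1}+\sigma_2D_{x_2})e^{i\theta\sigma_3/4}$ and $z=x_1+ix_2$. The potentials are bounded and periodic with respect to a lattice $\Gamma$. The \emph{BM potentials} are
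\begin{equation}\label{e:BM}
U(z)=\sum_{\nu\in\ZZ/3\ZZ}\omega^\nu e^{i\langle z,i\omega^\nu\rangle},\qquad V(z)=\sum_{\nu\in\ZZ/3\ZZ}e^{i\langle z,i\omega^\nu\rangle}.
\end{equation}
The set $\mathcal A$ of magic parameters consists of those $\alpha_1$ for which
\[
\mathcal D=\begin{pmatrix}2D_{\bar z}&\alpha_1U(z)\\ \alpha_1U(-z)&2D_{\bar z}\end{pmatrix}
\]
has spectrum $\CC$ on $L^2(\CC/\Gamma;\CC^2)$. Equivalently, the chiral model has a flat band at zero \cite{BEWZ22}. Clearly $0\notin\mathcal A$.

\subsection{The model in momentum space}
Let $U,V$ be given by \eqref{e:BM}. We multiply momenta and energies by $2/\sqrt3$ and set
\[
(\lambda,\alpha)=\tfrac2{\sqrt3}(\alpha_0,\alpha_1),\qquad \vartheta=\theta/2,\qquad b_\nu=\tfrac{2i}{\sqrt3}\omega^\nu .
\]
The momenta coupled by $T$ form a translate of the honeycomb lattice $\Lambda$ with sites
\[
p(n,j)=n+i\sqrt3\,j-\frac{i\ep}{2\sqrt3},\qquad \ep=(-1)^{n+j},\qquad (n,j)\in\ZZ^2 .
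\]
The sign $\ep$ labels the layer. The neighbours $p-\ep b_\nu$ of $p(n,j)$ are $p(n-1,j)$, $p(n,j-\ep)$ and $p(n+1,j)$, for $\nu=-\ep$, $0$ and $\ep$ respectively. On $\ell^2(\Lambda;\CC^2)$ define
\begin{equation}\label{e:P}
\begin{gathered}
P(k_+,k_-)\psi(p)=\begin{pmatrix}p+k_+&-E\\-E&\bar p+k_-\end{pmatrix}\psi(p)+\sum_\nu K_\nu^\ep\,\psi(p-\ep b_\nu),\\
K^\ep_\nu=\begin{pmatrix}\alpha\omega^\nu&\lambda e^{-i\ep\vartheta}\\ \lambda e^{i\ep\vartheta}&\alpha\omega^{-\nu}\end{pmatrix}.
\end{gathered}
\end{equation}
After conjugation by $\diag(e^{i\theta\sigma_3/4},e^{-i\theta\sigma_3/4})$ and a Fourier transform, the fibre of the rescaled $\msH^\theta-E$ at quasimomentum $k\in\CC\simeq\RR^2$ is $\sigma_1P(k,\bar k)$. We write $D+k_+$ for the upper left entry of $P$.

Since $(K^\ep_\nu)^t=K_\nu^{-\ep}$, we have $P^t=P$ and $D^t=D$. Conjugation by $\ep$ changes the signs of $(\alpha,\lambda)$, and conjugation by $\sigma_3$ changes those of $(\lambda,E)$.

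\section{General properties of flat bands}
\label{s:general}

We say that $\msH^\theta$ has a \emph{flat band} at $E$ if $E$ is an eigenvalue of every Bloch fibre. We use the following standard consequences of Floquet theory and the analytic Fredholm theorem \cite{T73,GN98,K16}. The operator $\msH^\theta$ has no singular continuous spectrum. Its eigenvalues are exactly the energies of its flat bands. Finally, if there is a flat band at $E$, then the fibre of $\msH^\theta-E$ is non-invertible for every complex quasimomentum $(k_1,k_2)\in\CC^2$. We write $k_\pm=k_1\pm ik_2$, in agreement with \eqref{e:P}.

\begin{theo}[General potentials]\label{t:general}
Let $U,V$ be bounded and $\Gamma$-periodic. If $\alpha_1\notin\mathcal A$, then the spectrum of $\msH^\theta$ is purely absolutely continuous for all $\alpha_0$ and $\theta$.
\end{theo}

\begin{proof}
After the above conjugation and a permutation of rows and columns, the fibre of $\msH^\theta-E$ on $L^2(\CC/\Gamma)$ is
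\[
\begin{pmatrix}\mathcal D+k_+&W_1\\W_2&\mathcal D^*+k_-\end{pmatrix}
\]
with bounded $W_1,W_2$. Choose $k_+$ so that $\mathcal D+k_+$ is invertible, and let $k_-=\bar k_+-\bar\gamma$ with $\gamma$ in the dual lattice. Then
\[
(\mathcal D^*+k_-)^{-1}=e^{i\langle z,\gamma\rangle}(\mathcal D^*+\bar k_+)^{-1}e^{-i\langle z,\gamma\rangle}
\]
tends to zero strongly as $\gamma\to\infty$, because the middle factor is compact. As $(\mathcal D+k_+)^{-1}$ is compact too, $(\mathcal D^*+k_-)^{-1}W_2(\mathcal D+k_+)^{-1}\to0$ in norm. By the Schur complement formula, the fibre has a uniformly bounded inverse for large $\gamma$.
\end{proof}

\section{Flat bands for the BM potentials}
\label{s:main}

We now state the main result.

\begin{theo}[Classification of flat bands]\label{t:main}
Let $U,V$ be the BM potentials \eqref{e:BM}, and assume that
\begin{equation}\label{e:hyp}
\theta=0\qquad\text{or}\qquad |\alpha_0|\cos(\theta/2)<|\alpha_1| .
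\end{equation}
Then $\msH^\theta$ has a flat band at $E$ if and only if $\alpha_0=0$, $\alpha_1\in\mathcal A$ and $E=0$. In particular, if $\alpha_0\ne0$, the spectrum of $\msH^\theta$ is purely absolutely continuous.
\end{theo}

\begin{rem}
Theorems \ref{t:general} and \ref{t:main} cover all couplings when $\theta=0$, and all $\theta$ when $|\alpha_0|\le|\alpha_1|$. The one case we do not treat is $\theta\neq0$, $\alpha_1\in\mathcal A$, $|\alpha_0|\cos(\theta/2)\ge|\alpha_1|$.
\end{rem}

\begin{rem}
For $\alpha_0\neq0$, Theorem \ref{t:main} implies that the density of states $\rho_0$ at zero magnetic field is absolutely continuous. The density of states $\rho_B$ in a constant field converges vaguely to $\rho_0$ as $B\to0$ \cite[Lemma 3.1]{BKZ}. Hence $\rho_B(\{E\})\to0$, uniformly for $E$ in compact sets.
\end{rem}

By Theorem \ref{t:general} and the symmetries of $P$, we may assume that
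\[
\alpha>0,\qquad\lambda\ge0,\qquad(\lambda,E)\neq(0,0),
\]
and we have to find $k_\pm\in\CC$ for which $P(k_+,k_-)$ is invertible. If $\lambda=0$, then $\vartheta$ does not enter and we set it to zero. This leaves four cases:
\[
\begin{aligned}
&\text{(I)}\quad \lambda\sin\vartheta\ne0,\ \lambda\cos\vartheta<\alpha;&\qquad&\text{(II)}\quad\vartheta=0,\ \lambda<\alpha;\\
&\text{(III)}\quad\vartheta=0,\ \lambda>\alpha;&&\text{(IV)}\quad\vartheta=0,\ \lambda=\alpha .
\end{aligned}
\]

\subsection{First reduction: Grushin problem}\label{ss:grushin}
From now on
\[
k=i,\qquad \gamma=N+i\sqrt3\,\ell,\qquad N\in4\NN,\quad \ell\in2\ZZ,
\]
and we study $P(k,\bar k-\bar\gamma)$ as $N\to\infty$ with $\ell$ fixed. Its first diagonal entry is small only near $p=0$, and its second only near $p=\gamma$.

Let $\cK=\ker(D+k)$ and $m=\dim\cK$. Choose $m$ sites such that evaluation at these sites is a bijection $\cK\to\CC^m$. Let $L:\CC^m\to\ell^2(\Lambda)$ have the corresponding unit vectors as columns; we also regard them as vectors in the first component of $\ell^2(\Lambda;\CC^2)$. If $(D+k+LL^t)u=0$, then pairing with $\cK$ gives $L^tu=0$, hence $u\in\cK$ and $u=0$. As the index is zero, $D+k+LL^t$ is invertible. Moreover $u_e=(D+k+LL^t)^{-1}Le$ is the element of $\cK$ with $L^tu_e=e$.

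Let $B_R=\{p\in\Lambda:|p|\le R\}$. We call $(\Omega,\kappa)$ \emph{$R$-admissible} if $B_R\subset\Omega\subset\Lambda$ and $|\bar p+\kappa|\ge\frac16\max(|p|,R)$ on $\Omega$. Let $P_\Omega(\kappa)$ be the compression of $P(k,\kappa)+LL^t$ to $\ell^2(\Omega;\CC^2)$. Functions on $\Omega$ are extended by zero.

\begin{lemm}[One resonant region]\label{l:well}
Let $R\ge R_0$ and let $(\Omega,\kappa)$ be $R$-admissible. Then $P_\Omega(\kappa)$ has a uniformly bounded inverse, and $\Psi_\Omega(\kappa)=P_\Omega(\kappa)^{-1}L$ satisfies
\begin{gather}
\Psi_\Omega e=(u_e,0)+\cO(|e|/R),\qquad \|1_{|p|\ge x}\Psi_\Omega\|\le C^xx^{-x}\quad(x\ge1),\label{e:decay}\\
L^t\Psi_\Omega-L^t\Psi_{B_R}=\cO(C^RR^{-2R}).\label{e:trunc}
\end{gather}
The elements of $\cK$ obey the same decay estimate.
\end{lemm}

\begin{proof}
Write $P_\Omega=Z(1+\mathcal B_\Omega)$ with $Z=\diag(p+k,\bar p+\kappa)$. The operator $\mathcal B_\Omega$ couples only equal or neighbouring sites, and its entries are $\cO(\langle p\rangle^{-1})$. It differs by $\cO(1/R)$ from the operator $\mathcal B_\infty$ obtained by taking $\Omega=\Lambda$ and replacing $(\bar p+\kappa)^{-1}$ by $0$. Now $1+\mathcal B_\infty$ is block triangular, with invertible diagonal blocks $(p+k)^{-1}(D+k+LL^t)$ and $1$. This proves the invertibility and the first estimate.

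Let $|p|_\Lambda$ be the graph distance from $p(0,0)$, and let $\mathsf w(p)=\prod_{1\le l\le|p|_\Lambda}\max(1,\delta l)$. For neighbours $p,p'$ we have $|\mathsf w(p)/\mathsf w(p')-1|\le C\delta\langle p\rangle$. Hence $\mathsf w\mathcal B_\Omega\mathsf w^{-1}=\mathcal B_\Omega+\cO(\delta)$, and $\|\mathsf w\Psi_\Omega\|\le C$ for small $\delta$. Two consecutive bonds add up to a vector of length at most $2$, so $|p|_\Lambda\ge|p|-C$. This gives the decay estimate, which passes to the limit $R\to\infty$.

Finally, $P_\Omega\Psi_{B_R}=L+\varrho$, where $\varrho=\cO(C^RR^{-R})$ is supported outside $B_R$. Substitute $L=P_\Omega\Psi_{B_R}-\varrho$ on both sides of $L^tP_\Omega^{-1}L$. Since $P_\Omega^t=P_\Omega$, we get $L^t\Psi_\Omega=L^t\Psi_{B_R}+\varrho^tP_\Omega^{-1}\varrho$.
\end{proof}

The antilinear map $\mathcal J\psi(p)=\sigma_1\overline{\psi(p-\gamma)}$ satisfies $\mathcal JP(k,\bar k+\bar\gamma)=P(k,\bar k-\bar\gamma)\mathcal J$. Applying it column by column, we put
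\begin{gather*}
L'=\mathcal JL,\qquad \mathcal P=P(k,\bar k-\bar\gamma)+LL^t+L'L'^t,\\
\Psi=\Psi_{\{n\le3N/4\}}(\bar k-\bar\gamma),\qquad\Psi'=\mathcal J\Psi_{\{n\ge-3N/4\}}(\bar k+\bar\gamma).
\end{gather*}
Both pairs are $\frac34N$-admissible for large $N$. The proof of Theorem \ref{t:general}, with $D+k+LL^t$ in place of $\mathcal D+k_+$, shows that $\mathcal P$ has a uniformly bounded inverse. Therefore $P(k,\bar k-\bar\gamma)$ is invertible if and only if the symmetric \emph{effective Hamiltonian}
\[
\cE=1-(L,L')^t\,\mathcal P^{-1}(L,L')=\begin{pmatrix}\cE_+&\cT^t\\ \cT&\cE_-\end{pmatrix}
\]
is invertible.

We have $\mathcal P\Psi=L+\varrho$ and $\mathcal P\Psi'=L'+\varrho'$. Here $\varrho,\varrho'=\cO(C^NN^{-3N/4})$ are supported on the columns $n=\frac34N+1$ and $n=\frac14N-1$. Let $\cE_R(\kappa)=1-L^t\Psi_{B_R}(\kappa)$. The computation at the end of the last proof gives, up to errors $\cO(N^{-1.4N})$,
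\begin{equation}\label{e:blocks}
\cE_+=\cE_{3N/4}(\bar k-\bar\gamma),\qquad\cE_-=\overline{\cE_{3N/4}(\bar k+\bar\gamma)},\qquad \cT=\Psi'^t\varrho=\Phi(\Psi',\Psi).
\end{equation}
Here $\Phi$ is the flux through a column,
\begin{equation}\label{e:flux}
\Phi(\phi,\psi)=\sum_j\Big(\phi(n,j)^tK^\ep_{-\ep}\psi(n-1,j)-\phi(n-1,j)^t(K^\ep_{-\ep})^t\psi(n,j)\Big).
\end{equation}
By Green's formula, $\Phi(\Psi',\Psi)$ does not depend on $n\in[\frac14N,\frac34N+1]$, and at the right endpoint it equals $\Psi'^t\varrho$. Taking $n=N/2$ and using \eqref{e:decay}, we see that $\|\cT\|\le C^NN^{-N}$.

\subsection{Second reduction: the diagonal blocks}
We next show that each singular value of $\cE_\pm$ is either bounded below by a power of $1/N$, or much smaller than the tunneling.

\begin{lemm}[Dichotomy]\label{l:dich}
There are $r\ge0$ and an $m\times r$ matrix $Q$ of rank $r$, both independent of $N$ and $\ell$, and matrices $Q_+=Q+\cO(1/N)$, $Q_-=\overline Q+\cO(1/N)$, such that
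\[
\cE_\pm Q_\pm=\cO(N^{-1.3N}),\qquad\operatorname{dist}(e,\operatorname{Ran}Q_\pm)\le N^C|\cE_\pm e|\quad(e\in\CC^m).
\]
\end{lemm}

\begin{proof}
Let $f_R(\kappa)$ be a fixed minor of $\cE_R(\kappa)$. Put $d_{R_0}=f_{R_0}$ and $d_l=f_l-f_{l-1}$ for $l>R_0$. By Lemma \ref{l:well}, $d_l$ is holomorphic in $|\kappa|\ge\frac54l$ and bounded there by $Cl^{-2-1.9l}$. Thus
\[
d_l(\kappa)=\sum_{a\ge0}d_{l,a}\kappa^{-a},\qquad|d_{l,a}|\le C\,l^{-2}(5/4)^a\,l^{a-1.9l}.
\]
Define the formal series $\hat f=\sum_a\big(\sum_ld_{l,a}\big)\kappa^{-a}$. It is the corresponding minor of a matrix $\hat\cE$ of formal series, which does not depend on $N$ or $\ell$. Let $R=3N/4$ and $|\kappa|=N+\cO(1)$. Summing the Taylor remainders of the $d_l$ shows that $\hat f$ is an asymptotic expansion of $f_R(\kappa)$ as $N\to\infty$.

Suppose that $\hat f=0$. Then the $a$-th coefficient of $f_R$ equals both $\sum_{l\le R}d_{l,a}$ and $-\sum_{l>R}d_{l,a}$. The function $(a-1.9l)\log l$ is concave in $\log l$, so it is either increasing for $l\le R$ or decreasing for $l\ge R$. Using the first or the second sum accordingly, we bound the coefficient by $C(5/4)^aR^{a-1.9R}$. Hence $f_R(\kappa)=\cO(R^{-1.9R})=\cO(N^{-1.4N})$.

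Let $m-r$ be the rank of $\hat\cE$ over the field of formal Laurent series. Among its non-zero minors of size $m-r$, choose one of lowest order in $1/\kappa$, with rows $I$ and columns $J$. By \eqref{e:blocks}, the corresponding minors of $\cE_\pm$ are at least $N^{-C}$ in modulus. Let $Q_\pm$ parametrize the kernel of the rows $I$ of $\cE_\pm$ by the coordinates outside $J$. The distance estimate is then immediate.

By Cramer's rule, the entries of $Q_\pm$ are quotients of minors of size $m-r$ by the chosen one. They therefore converge at the rate $1/N$, to complex conjugate limits. The entries of $\cE_\pm Q_\pm$ are quotients of minors of size $m-r+1$ by the chosen one, and those minors are $\cO(N^{-1.4N})$.
\end{proof}

\begin{lemm}\label{l:crit}
Let $\cT_0=\Phi(\Psi'Q_-,\Psi Q_+)$. Suppose that $r=0$, or that for some $\ell$
\begin{equation}\label{e:goal}
\|\cT_0^{-1}\|\le C^NN^N\quad\text{for infinitely many }N\in4\NN.
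\end{equation}
Then there is no flat band at $E$.
\end{lemm}

\begin{proof}
Otherwise $\cE$ has a unit null vector $(e,e')$ for every large $N$. Since $\|\cT\|\le C^NN^{-N}$, Lemma \ref{l:dich} gives $e=Q_+x+\cO(C^NN^{-N})$ and $e'=Q_-x'+\cO(C^NN^{-N})$. Multiply $\cT e+\cE_-e'=0$ by $Q_-^t$. As $\cE_-$ is symmetric, this gives $\cT_0x=\cO(N^{-1.3N})$. In the same way $\cT_0^tx'=\cO(N^{-1.3N})$. By \eqref{e:goal}, $(e,e')\to0$ along a sequence, a contradiction.
\end{proof}

\subsection{Propagation along the columns}
Let $\psi$ be a column of $\Psi Q_+$. It is supported in $n\le\frac34N$, and there it solves $P(k,\bar k-\bar\gamma)\psi=0$ outside a fixed finite set. It decays as in \eqref{e:decay}, and $\psi=(u,0)+\cO(1/N)$ with $u\in\cK$.

Write a column $\phi$ of $\Psi'Q_-$ as
\begin{equation}\label{e:refl}
\phi(n,j)=\ep\,\sigma_1\tilde\psi(N-n,j-\ell).
\end{equation}
We have $\bar k=-k$, and the reflection exchanges the bonds $\nu=\pm1$. Substitution in \eqref{e:P} therefore shows that $\tilde\psi$ has all the properties just listed, with $(\vartheta,E,\ell)$ replaced by $(-\vartheta,-E,-\ell)$ and with a limit $\tilde u\in\cK$. A tilde will always indicate this replacement. The limits $u$ of the $r$ columns are linearly independent and do not depend on $\ell$, and the same is true of the $\tilde u$.

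Put $\psi(n,j)=\omega^{\ep\sigma_3}\psi_n(j)$ and $u(n,j)=\omega^\ep u_n(j)$. We identify a sequence $f(j)$ with the function $\sum_jf(j)Y^j$ of $Y=e^{iy}$, and use the norms $\|f\|_\rho=\|e^{\rho|j|}f\|_{\ell^2}$. \emph{Estimates are meant in $\|\cdot\|_\rho$ for every $\rho\ge0$, with constants and exponents $\delta>0$ depending on $\rho$.} An operator is $\cO(\eta\jj^a)$ if it maps $f$ to a sequence of norm at most $C\eta\|\jj^af\|_\rho$.

The equation becomes $(Z_n+S_n)\psi_n+K_0^\ep\psi_{n-1}+K^\ep_{-\ep}\psi_{n+1}=0$, where
\begin{gather*}
Z_n=\diag(n,n-N)+\hat\zeta,\qquad\hat\zeta=\diag(\zeta,\,i\sqrt3\ell-\zeta),\qquad\zeta=k+i\sqrt3j\in i\RR,\\
S_n=-\frac{i\ep}{2\sqrt3}\sigma_3-E\omega^{\ep\sigma_3}\sigma_1+K^\ep_\ep\sfh_n,\qquad\sfh_nf(j)=f(j-\ep).
\end{gather*}
Note that $\sfh_n=\cos y+i\ep\sin y$. We solve from the right, starting with $M_{3N/4+1}=0$. For $n\ge n_0(\rho)$ this gives
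\begin{equation}\label{e:M}
\psi_n=M_n\psi_{n-1},\qquad M_n=-\big(1+Z_n^{-1}(S_n+K^\ep_{-\ep}M_{n+1})\big)^{-1}Z_n^{-1}K_0^\ep=\cO(1/n).
\end{equation}
Let $s=n/N$, $\tau=s/(1-s)$, $\Delta=\diag(1,-\tau)$ and $A_\ep(s)=\Delta K_0^\ep$. Then
\begin{equation}\label{e:Mexp}
-nM_n=A_\ep-\tfrac1n\Delta(\hat\zeta+S_n)A_\ep+\cO(n^{-2}\jj^2).
\end{equation}
The matrix $A_+A_-$ has trace $\alpha^2(1+\tau^2)-2\tau\lambda^2\cos2\vartheta$ and determinant $\tau^2(\alpha^2-\lambda^2)^2$. Its eigenvalues are therefore $\mu_1^2,\mu_2^2$, where
\begin{equation}\label{e:mu}
2\mu_{1,2}=\sqrt{\alpha^2(1-\tau)^2+4\tau\lambda^2\sin^2\vartheta}\pm\sqrt{\alpha^2(1+\tau)^2-4\tau\lambda^2\cos^2\vartheta}.
\end{equation}
In cases (I) and (II) let $s_1=\frac12$. In cases (III) and (IV) let $s_1>0$ be any number below the first zero of the second square root. On $[0,s_1]$ there are smooth invertible matrices $G_+=\overline{G_-}$ such that
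\[
A_\ep G_{-\ep}=\mu_1G_\ep\diag(1,q_\ep),\qquad|q_\ep|=|\mu_2|/\mu_1\le1-c(\tfrac12-s),
\]
and the first column of $G_\pm(0)$ is $(1,0)^t$. Indeed, for $\vartheta=0$ we take real eigenvectors of $A=A_\pm$. In case (I) we have $\mu_1>|\mu_2|$, and we use the eigenlines of $A_+A_-$. They are preserved by the antilinear map $v\mapsto A_+\bar v$, whose square is $A_+A_-$.

Define $\chi_n=(\chi_n^1,\chi_n^2)$ by
\[
\psi_n=\varpi_nG_\ep(n/N)\chi_n,\qquad\varpi_n=\prod_{l=1}^n\frac{-\mu_1(l/N)}l .
\]
Then \eqref{e:Mexp} becomes
\begin{gather}
\chi_n=\Big(\diag(1,q_\ep)+\tfrac1n\big(\cV(s)+\ep\cV'(s)\big)+\cO(n^{-2}\jj^2)\Big)\chi_{n-1},\label{e:chi}\\
\cV+\ep\cV'=-G_\ep^{-1}\Delta(\hat\zeta+S_n)G_\ep\diag(1,q_\ep)-s\diag(1,q_\ep)G_{-\ep}^{-1}\partial_sG_{-\ep}.\notag
\end{gather}
The entries of $\cV,\cV'$ are smooth functions of $s$ with values in $\mathfrak g=\operatorname{span}(1,Y,Y^{-1},j)$. This is the Lie algebra of the group $\mathcal G$ of operators
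\[
f(Y)\mapsto e^{a_0+a_1Y+a_2/Y}f(bY),\qquad b\ne0 .
\]
Since $G_-=\overline{G_+}$, the coefficient of $j$ in $\cV_{11}$ is imaginary. The integer $\ell$ enters $\cV_{11}$ only through the coefficient of $1$. At $s=0$,
\[
-\cV_{11}(0)=\zeta+\tfrac\alpha2(\omega Y+\bar\omega Y^{-1})=e^{-h}\zeta e^h,\qquad h(Y)=\frac{\alpha}{2i\sqrt3}(\omega Y-\bar\omega Y^{-1}).
\]
Conjugation by $s^\zeta$ is uniformly bounded on $\mathfrak g$. Hence $s\partial_sg=\cV_{11}g$ has a solution in $\mathcal G$ with $g(s)s^\zeta=e^{-h}+\cO(s)$. It has $|b|=1$, so $g(s)^{\pm1}$ are bounded in each norm, uniformly on $(0,s_1]$. It depends on $\ell$ only through a scalar factor.

\begin{lemm}[Asymptotics of the columns]\label{l:end}
For $u\in\cK$ the limit
\[
c_u=\lim_{n\to\infty}(n/\alpha)^\zeta e^h\,n!\,(-\alpha)^{-n}u_n
\]
exists in every norm, and so defines a holomorphic function on $\CC\setminus\{0\}$. Let $t_N=(N/\alpha)^{-i\sqrt3}$ and $c_u^N(Y)=(N/\alpha)^{-k}c_u(t_NY)$. Uniformly for $s=n/N\in[s_1/2,s_1]$,
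\[
\chi_n^1=g(s)c_u^N+\cO(N^{-\delta}),\qquad\chi_n^2=\cO(N^{-3/8}).
\]
\end{lemm}

\begin{proof}
\emph{Step 1: a polynomial bound.} We have $-nM_n=\diag(z_1,z_2)A_\ep+\cO(1/n)$, where $z_1,z_2$ are functions of $j$ with $|z_1|\le1$ and $|z_1-z_2|\le C\jj/n$. The second row of $A_\ep$ is $\cO(n/N)$. So the main term acts on $\chi_{n-1}(j)$ with norm at most $1+C\jj/N$. With the shrinking weights $\rho_n=\rho-Cn/N$ we get $\|\chi_n\|_{\rho_n}\le(1+C_\rho/n)\|\chi_{n-1}\|_{\rho_{n-1}}$. Thus $\|\chi_n\|_\rho\le C_\rho n^{C_\rho}$ for all $\rho$. Splitting at $|j|=n^{1/32}$, and using this bound with $\rho+1$, we obtain for each component $f$ of $\chi_n$
\begin{equation}\label{e:interp}
\|\jj^4f\|_\rho\le Cn^{1/8}\|f\|_\rho+Cn^{-10}.
\end{equation}

\emph{Step 2: convergence.} Let $\mathcal N_n=1+\max_{n_0\le l\le n}\|\chi_l\|_\rho$. The second row of \eqref{e:chi} gives
\[
\|\chi_n^2\|_\rho\le|q_\ep|\,\|\chi^2_{n-1}\|_\rho+Cn^{-7/8}\mathcal N_n .
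\]
The product of the factors $|q_\ep|$ between $l$ and $n$ is at most $Ce^{-c(n-l)^2/n}$. Hence $\|\chi_n^2\|_\rho\le Cn^{-3/8}\mathcal N_n$.

In two consecutive steps the alternating terms in the first row cancel:
\[
\chi^1_n=(1+\tfrac2n\cV_{11})\chi^1_{n-2}+\cO(n^{-1}\jj)\chi^2_{n-2}+\cO(n^{-2}\jj^4)\chi_{n-2}.
\]
By \eqref{e:interp}, $x_n=g(n/N)^{-1}\chi^1_n$ satisfies $\|x_n-x_{n-2}\|_\rho\le Cn^{-5/4}\mathcal N_n$ and $\|x_n-x_{n-1}\|_\rho\le Cn^{-7/8}\mathcal N_n$. Gronwall's lemma shows that $\mathcal N_n$ is bounded, and then $x_n=x_l+\cO(l^{-1/4})$ for $n\ge l$.

\emph{Step 3: matching.} The sequence $(u_n,0)$ satisfies \eqref{e:M} with operators $M_n^\infty$ in which the second entry of $Z_n^{-1}$ is replaced by $0$. Steps 1 and 2 apply to it, with coefficients frozen at $s=0$ and with $e^{-h}(n/\alpha)^{-\zeta}$ in place of $g$. So $c_u$ exists and is approached at the rate $n^{-1/4}$.

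The map $M_{n+1}\mapsto M_n$ is a contraction, so $M_n-M_n^\infty=\cO(1/N)$. Interpolation in \eqref{e:decay} gives $\psi_{n_0}-(u_{n_0},0)=\cO(N^{-1/2})$. Products of the operators $-lM_l^\infty/\alpha$ grow at most polynomially. Hence $\chi_l^1-l!(-\alpha)^{-l}u_l=\cO(l^CN^{-1/2})$ for $l\le N^{1/4}$. If $l$ is a sufficiently small power of $N$, it follows that $x_l=(N/\alpha)^{-\zeta}c_u+\cO(N^{-\delta})=c_u^N+\cO(N^{-\delta})$.
\end{proof}

\subsection{Tunneling formula}

\begin{prop}\label{p:tunnel}
In cases (I)--(III) there are $b\neq0$, independent of $\ell$, and holomorphic functions $\mathfrak m_\ell$ on $\CC\setminus\{0\}$, converging locally uniformly to some $\mathfrak m\not\equiv0$ as $\ell\to+\infty$, with the following property. Put
\[
\mathcal I_\ell(\tilde u,u;t)=\oint c_u(tY)\,c_{\tilde u}(bt/Y)\,\mathfrak m_\ell(Y)\,Y^{-\ell-1}\,dY .
\]
For each $\ell$ there are scalars $a_N$ with $|a_N|\ge C^{-N}N^{-N}$ such that every entry of $\cT_0$ satisfies
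\[
\Phi(\phi,\psi)=a_N\big(\mathcal I_\ell(\tilde u,u;t_N)+o(1)\big),\qquad N\to\infty .
\]
\end{prop}

\begin{proof}
Evaluate \eqref{e:flux} at $n=N/2$. There the equation and \eqref{e:M} give
\[
K^\ep_{-\ep}\psi(n-1,\cdot)=\big(-\tfrac N2\sigma_3+\cO(\jj)\big)\psi(n,\cdot),\qquad\phi(n-1,\cdot)=\cO(1/N)\phi(n,\cdot).
\]
Using \eqref{e:refl} we find
\begin{equation}\label{e:wedge}
\Phi=\frac N2\sum_j(-1)^j\det\big(\tilde\psi_n(j-\ell),\psi_n(j)\big)+\cO\big(\|\tilde\psi_n\|_0\|\jj\psi_n\|_0\big).
\end{equation}
Note that $|\varpi_{N/2}|^2\ge C^{-N}N^{-N}$, and that
\[
\sum_j\tilde f(j-\ell)f(j)=\frac1{2\pi i}\oint\tilde f(1/Y)f(Y)Y^{-\ell-1}dY .
\]

\emph{Case (I).} Let $v_\ep$ be the first column of $G_\ep(\frac12)$. We may take $\tilde G_\ep=G_{-\ep}$. The vectors $v_+,v_-$ are independent. Otherwise $A_+(\frac12)$ would have an eigenvalue of modulus $\mu_1$, whereas $A_+(\frac12)^2=\alpha^2-\lambda^2=-\mu_1\mu_2$. Up to $o(\varpi_n^2)$, the sum in \eqref{e:wedge} is therefore
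\[
\varpi_n^2\det(v_-,v_+)\sum_j\tilde\chi_n^1(j-\ell)\chi_n^1(j).
\]
Lemma \ref{l:end} and a dilation of $Y$ give the claim, with $\mathfrak m_\ell=\mathfrak m$ of the form $e^{a_1Y+a_2/Y}$.

\emph{Case (II).} Now $\tilde G=G$, and the sum in \eqref{e:wedge} is a non-zero constant times
\begin{equation}\label{e:II}
\varpi_n^2\sum_j(-1)^j\big(\tilde\chi_n^1(j-\ell)\chi_n^2(j)-\tilde\chi^2_n(j-\ell)\chi_n^1(j)\big).
\end{equation}
So we need the leading term of $\chi^2_{N/2}$. By \eqref{e:mu}, $q(s)=-1+c_0(\frac12-s)+\cO((\frac12-s)^2)$ with $c_0>0$. From \eqref{e:chi} and Lemma \ref{l:end},
\[
\chi^2_{N/2}=\sum_{N/4<l\le N/2}\Big(\prod_{l<l'\le N/2}q(l'/N)\Big)\frac1l\big(\cV_{21}+(-1)^{l+j}\cV'_{21}\big)\chi^1_{l-1}+o(N^{-1/2}).
\]
The product has a Gaussian bound, and for $N/2-l=\cO(\sqrt N)$ it equals $(-1)^le^{-c_0(N/2-l)^2/2N}(1+o(1))$. The term $\cV_{21}$ thus gives an alternating sum of size $o(N^{-1/2})$, and
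\[
\chi^2_{N/2}=c_1N^{-1/2}(-1)^j\,\cV'_{21}(\tfrac12)\chi^1_{N/2}+o(N^{-1/2}),\qquad c_1>0.
\]
At $s=\frac12$ we have $\mu_1=-\mu_2=\mu:=\sqrt{\alpha^2-\lambda^2}$, and we may take $G=(v,\sigma_1v)$ with $v=(\alpha+\mu,-\lambda)^t$. The coefficient of $\ep$ in $S_n$ is
\[
S'=i\Big(\frac{\sqrt3}2\alpha\cos y-\frac1{2\sqrt3}\Big)\sigma_3-\frac{i\sqrt3}2E\sigma_3\sigma_1+i\sin y\Big(\lambda\sigma_1-\frac\alpha2\Big).
\]
We have $v^tv=2\alpha(\alpha+\mu)$, $v^t\sigma_1v=-2\lambda(\alpha+\mu)$ and $v^t\sigma_3v=2\mu(\alpha+\mu)$. Hence
\[
\cV'_{21}(\tfrac12)=\frac{v^t\sigma_1S'v}{v^t\sigma_3v}=\frac i{2\mu}\mathfrak v(y),\qquad \mathfrak v(y)=\sqrt3\,\mu E+3\alpha\lambda\sin y .
\]
Since $\tilde{\mathfrak v}(-y)=-\mathfrak v(y)$, the two terms in \eqref{e:II} contribute equally. We obtain the claim with $\mathfrak m_\ell=\mathfrak m$ equal to $e^{a_1Y+a_2/Y}$ times a translate of $\mathfrak v$. It is not identically zero because $(\lambda,E)\neq(0,0)$. This is the only place where the chiral flat band has to be excluded.

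\emph{Case (III)} involves a turning point and is treated in \S\ref{aa:III}.
\end{proof}

\subsection{Non-vanishing of the tunneling determinant}
To show that $\mathcal I_\ell$ is non-degenerate, we need the behaviour of $c_u$ at infinity. Let $\sfq=e^{\pi\sqrt3/2}$, $\beta=\frac12e^{-i\pi/6}$ and
\[
\eta(w)=\bar\omega\,w^{1-i\sqrt3},\qquad w\in\Sigma=\big\{\tfrac{5\pi}{12}\le\arg w\le\tfrac{11\pi}{12}\big\}.
\]
Then $|\eta|=|w|e^{\sqrt3\arg w}$, and $\eta(we^{-\beta y})=e^{iy}\eta(w)$. As $\arg w$ runs through its interval with $|\eta|$ fixed, $\eta$ goes once around the circle.

\begin{prop}\label{p:stokes}
The map $u\mapsto c_u$ is injective on $\cK$. There is $\sfs\ne0$ with $\arg\sfs=-\frac{5\pi}{12}-\arctan\sfq$ such that:
\begin{enumerate}
\item For $u\in\cK$, $\log|c_u(\eta(w))|\le\Re(\sfs w)+o(|w|)$ as $w\to\infty$ in $\Sigma$.
\item Fix $u_*\in\cK\setminus\{0\}$. Outside a discrete subset of a conic neighbourhood of the ray $\arg(\sfs w)=-\pi/3$, we have, locally uniformly in $w$,
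\[
\log|c_{u_*}(\eta(\sfq^{4l}w))|=\sfq^{4l}\Re(\sfs w)+\cO(l),\qquad \NN\ni l\to\infty.
\]
There $c_u(\eta(\sfq^{4l}w))=\varphi_u(w)\,c_{u_*}(\eta(\sfq^{4l}w))$, where $\varphi_u$ is holomorphic and independent of $l$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{a:stokes}. On a circle $|\eta|=\text{const}$, $\Re(\sfs w)$ is a positive multiple of $e^{-\sqrt3x}\cos x$, where $x=\arg(\sfs w)\in[-\arctan\sfq,\frac\pi2-\arctan\sfq]$. This function is positive, and it has a unique maximum at the interior point $x=-\pi/3$.

\begin{lemm}\label{l:det}
Let $(u_a)_{a=0}^{r-1}$ and $(\tilde u_a)_{a=0}^{r-1}$ be linearly independent families in $\cK$. In cases (I)--(III) there is an even $\ell$ such that the holomorphic function $t\mapsto\det\big(\mathcal I_\ell(\tilde u_{a'},u_a;t)\big)$ does not vanish identically on $\CC\setminus\{0\}$.
\end{lemm}

\begin{proof}
By injectivity, the Wronskians of $(\varphi_{u_a})$ and of $(\varphi_{\tilde u_a})$ do not vanish identically. Choose $w,\tilde w$ on the ray of Proposition \ref{p:stokes}, outside the discrete set and with $|w|>|\tilde w|$. Choose them so that the two Wronskians are non-zero at $w$ and $\tilde w$ respectively, and so that $\mathfrak m(Y_0)\neq0$ for $Y_0=(b\,\eta(w)/\eta(\tilde w))^{1/2}$. After changes of basis,
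\[
\varphi_{u_a}(we^{-\beta y})=y^a+\cO(y^{a+1}),\qquad\varphi_{\tilde u_a}(\tilde we^{\beta y})=y^a+\cO(y^{a+1}).
\]
Let $R=\sfq^{4l}\to\infty$. Take $t=\eta(Rw)/Y_0$ and an even integer $\ell=\frac12R|\sfs|(|w|-|\tilde w|)+\cO(1)$, and integrate over $Y=Y_0e^{iy}$. Then $tY=e^{iy}\eta(Rw)$ and $bt/Y=e^{-iy}\eta(R\tilde w)$.

Both upper bounds in part (1) of Proposition \ref{p:stokes} are largest at $y=0$, where they are attained by part (2). So the integral outside a fixed small neighbourhood of $y=0$ is exponentially small in $R$, relative to the value $\mathcal N$ of $c_{u_*}(tY)c_{u_*}(bt/Y)Y^{-\ell}$ at $y=0$. Near $y=0$ the error $\cO(l)$ in part (2) is harmonic, so its gradient is also $\cO(l)$. Since $-\beta\sfs w=\frac i2|\sfs w|$, the linear terms cancel by the choice of $\ell$, and
\[
c_{u_*}(tY)c_{u_*}(bt/Y)Y^{-\ell}=\mathcal N\exp\big(-c_2Ry^2+\cO(R|y|^3+l|y|)\big),
\]
where $c_2=\frac18e^{i\pi/3}|\sfs|(|w|+|\tilde w|)$. Hence
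\[
\mathcal I_\ell(\tilde u_{a'},u_a;t)=i\mathcal N\,\mathfrak m(Y_0)R^{-(a+a'+1)/2}\Big(\int_\RR y^{a+a'}e^{-c_2y^2}dy+o(1)\Big).
\]
The Hankel matrix of a Gaussian is invertible, so the determinant is non-zero for large $l$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\alpha_0=0$ and $\alpha_1\in\mathcal A$, there is a flat band at zero by the definition of $\mathcal A$. For the converse, by the reductions following the theorem and by Lemma \ref{l:crit}, it remains to prove \eqref{e:goal} when $r\ge1$.

In cases (I)--(III), take $\ell$ from Lemma \ref{l:det}. The determinant there is non-zero at some $t$ with $|t|=1$. Every point of the unit circle is a limit point of $t_N=(N/\alpha)^{-i\sqrt3}$, $N\in4\NN$. Along a sequence with $t_N\to t$, Proposition \ref{p:tunnel} shows that $\cT_0/a_N$ converges to an invertible matrix. This proves \eqref{e:goal}. In case (IV), \eqref{e:goal} is Proposition \ref{p:IV}.
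\end{proof}

\appendix

\section{Proof of Proposition \ref{p:stokes}}\label{a:stokes}

\smallsection{An ordinary differential equation}
For $u\in\cK$ put
\[
f=(f_+,f_-),\qquad f_\pm(X,Y)=\sum_{(-1)^{n+j}=\pm1}u_n(j)(-X)^nY^j .
\]
By Lemma \ref{l:well}, $f$ is holomorphic for $XY\ne0$ and of exponential type as $X\to\infty$. With $W=\omega Y$, the equation $(D+k)u=0$ reads
\begin{equation}\label{e:ode}
\Big(X\partial_X+i\sqrt3\,Y\partial_Y+k\mp\frac i{2\sqrt3}\Big)f_\pm=\alpha\big(X-W^{\pm1}+\omega^{\mp1}X^{-1}\big)f_\mp .
\end{equation}
This is an ordinary differential equation along each curve $Y=\eta X^{i\sqrt3}$.

As in the Wronskian argument of \cite{TKV19}, the determinant of two such solutions is annihilated by $X\partial_X+i\sqrt3Y\partial_Y+2k$. Since $2k\notin\ZZ+i\sqrt3\ZZ$, all its Laurent coefficients vanish. Thus the solutions attached to $u$ and $u_*$ differ by a scalar factor, which is constant along each curve on which the latter is non-zero.

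Let $F_{1,2}=X^k(f_+\pm f_-)$ and let $X\to+\infty$ along the curve. The weights $(\alpha X)^n/n!$ concentrate where $n/(\alpha X)$ is close to $1$. The definition of $c_u$ therefore gives $e^{-\alpha X+h(Y)}F_1\to c_u(\eta)$. For $|\eta|\ge1$, the vector $\hat F=e^{-\alpha X+h}F$ satisfies
\[
\hat F_1'=\cO(1/X)\hat F_1+\cO(|\eta|)\hat F_2,\qquad\hat F_2'=(-2\alpha X+\cO(|\eta|))\hat F_2+\cO(|\eta|)\hat F_1,
\]
where the prime is the derivative in $\log X$. Integrating to infinity, we obtain
\begin{equation}\label{e:tail}
c_u(\eta)=e^{-\alpha X+h}\big(F_1+\cO(|\eta|^2/X)|F|\big),\qquad X\ge C|\eta|^3 .
\end{equation}

\smallsection{Injectivity}
Suppose that $c_u=0$, and let $|Y|=1$. By \eqref{e:tail}, $F_1=\cO(1/X)F_2$. The equation for $F_2$ then gives $f=\cO(X^Ce^{-\alpha X})$ as $X\to+\infty$. Since $f_\pm(-X,-Y)=\pm f_\pm(X,Y)$, $f$ also decays exponentially as $X\to-\infty$. A function of exponential type in a closed half-plane which decays exponentially along the boundary is zero \cite[\S6.3]{B54}. Applying this in the variable $X+X^{-1}$, we get $u=0$.

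\smallsection{A WKB path}
Parametrize the curve with $\eta=\eta(w)$ by
\[
\log X=\log w+\beta x,\qquad W=Xe^{ix},\qquad x\in\CC;
\]
note that $\beta+i=i\sqrt3\beta$. Let $\mathsf r=\sqrt{1-e^{ix}}$ and write $f=v_1(\mathsf r,1)+v_2(\mathsf r,-1)$. Where $|X|$ and $|W|$ are bounded below and $x$ stays away from $2\pi\ZZ$, \eqref{e:ode} becomes
\begin{equation}\label{e:wkb}
\frac{dv}{dx}=\big(\sfp(x)\sigma_3+\cO(1)\big)v,\qquad\sfp=\alpha\beta we^{\beta x}\mathsf r .
\end{equation}
We use the principal branch of $\mathsf r$ in the upper half-plane. On $(0,2\pi)$ it equals $e^{i(x-\pi)/4}\sqrt{2\sin(x/2)}$, so that $\sfp$ has there the constant argument
\[
\Theta=\arg w-\tfrac{5\pi}{12}\in[0,\tfrac\pi2].
\]
Continuing $\sfp$ to the next interval, we have $\sfp(x+2\pi)=-i\sfq\,\sfp(x)$ if we pass above the branch point, and $\sfp(x+2\pi)=i\sfq\,\sfp(x)$ if we pass below it.

Follow the real axis, passing above $2\pi+4\pi\ZZ$ and below $4\pi\ZZ$. In the coordinate $\int\sfp\,dx$ this is a staircase with directions $\Theta$ and $\Theta-\frac\pi2$, and every corner is passed on its outer side. Near each corner, replace the staircase by its outer parallel curve at a small relative distance $\delta$, and interpolate along the middle of each side. We obtain a $4\pi$-periodic path $\mathcal C_\delta$, independent of $w$ and avoiding $2\pi\ZZ$, on which $\mathsf r$ is periodic and
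\begin{equation}\label{e:prog}
\Theta-\tfrac\pi2-C\delta\le\arg(\sfp\,dx)\le\Theta+C\delta .
\end{equation}

The line $\log X\in\RR$ has direction $e^{i\pi/6}$ and crosses the real axis at $4\arg w\in[\frac{5\pi}3,\frac{11\pi}3]$. Let $x_*$ be its last intersection with $\mathcal C_\delta$. Beyond $x_*$ the line lies above $\mathcal C_\delta$, $\mathsf r$ is the principal branch, and $|\arg(\sfp\,dx)|=|\arg\mathsf r|\le\pi/3$. We integrate \eqref{e:wkb} along $\mathcal C_\delta$ up to $x_*$, starting where $|X|$ is a large constant, and then along the line up to $X=C|\eta|^3$. The path has length $\cO(\log|w|)$. At its starting point $(X,Y)$ lies in a fixed compact set, so $f$ is bounded there.

To compute the action, let $\mathsf P$ be the primitive of $\sfp$ in the upper half-plane obtained by integrating the binomial series of $\mathsf r$ term by term. Then $\mathsf P(x+2\pi)=-i\sfq\mathsf P(x)$. At the endpoint of the path,
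\[
\mathsf P=\alpha X-\frac{\alpha W}{2i\sqrt3}+\cO(|W|^2/X)=\alpha X-h+\cO(1).
\]
Let $I=\int_0^{2\pi}\sfp\,dx$, so that $\arg I=\Theta$. Then $\mathsf P(0)=-I/(1+i\sfq)$, and along the staircase $\int_{-\infty}^0\sfp\,dx=(1-i\sfq)I/(\sfq^2-1)$. Define $\sfs$ by
\begin{equation}\label{e:s}
\sfs w=\int_{-\infty}^0\sfp\,dx-\mathsf P(0)=\frac{2\sfq^2}{\sfq^4-1}(1-i\sfq)I=\frac{2\sfq^2}{\sfq^2+1}\int_{-\infty}^0\sfp\,dx .
\end{equation}
It has the stated argument, and the action along the whole path is $\sfs w+\alpha X-h+\cO(1)$.

\smallsection{Upper bound}
Along the path, $\log|v|$ grows by at most $\int|\Re(\sfp\,dx)|+\cO_\delta(\log|w|)$. By \eqref{e:prog} and \eqref{e:tail},
\[
\log|c_u(\eta(w))|\le\Re(\sfs w)+C\delta|w|+\cO_\delta(\log|w|).
\]
As $\delta$ is arbitrary, this proves (1).

\smallsection{Lower bound}
Take $u=u_*$. Restrict $w$ to the sector $\delta_1<\Theta<\frac\pi2-\delta_1$, with $\delta\ll\delta_1\ll1$. Then $\Re(\sfp\,dx)\ge c|X||dx|$ on $\mathcal C_\delta$ and on the line, and for large $|X|$ this dominates the error in \eqref{e:wkb}. So the cone $|v_1|>|v_2|$ is forward invariant. Up to errors bounded by a constant times the length, $\log|v_1|$ increases by $\Re\int\sfp\,dx$ inside the cone, and $\log|v_2|$ decreases by the same amount outside it.

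The solutions that stay outside the cone along all of $\mathcal C_\delta$, as $\Re x\to+\infty$, form a line. This line depends holomorphically on $w$, being the locally uniform limit of the lines $\{v_1(x')=0\}$ as $x'\to\infty$ on $\mathcal C_\delta$. Hence $f$ belongs to it either for all $w$ in the sector, or only for $w$ in a discrete set.

In the first case $v$ decays up to $x_*$. Since $x_*$ comes after the corner at $0$, \eqref{e:s} gives
\begin{align*}
\log|c_{u_*}(\eta(w))|&\le\Re\Big(\sfs w-2\int_{-\infty}^{x_*}\sfp\,dx\Big)+\cO(\log|w|)\\
&\le-\sfq^{-2}\Re(\sfs w)+C\delta|w|+\cO(\log|w|).
\end{align*}
Use (1) on the remaining arc, which has angular length $\cO(\delta_1)$. For small $\delta_1$, the mean of $\log|c_{u_*}|$ over $|\eta|=R$ is then at most $-cR$ for large $R$. This is impossible, because $c_{u_*}\not\equiv0$ and the mean is convex in $\log R$.

So for $w$ outside a discrete set, $v$ enters the cone at a finite point of $\mathcal C_\delta$, locally uniformly in $w$. As $e^{8\pi\beta}=\sfq^4$, the parameters $\sfq^{4l}w$ and $w$ describe the same curve $(X,W)$, with $x$ shifted by $8\pi l$. For the parameter $\sfq^{4l}w$ the solution therefore lies in the cone after a piece of the path whose length is bounded independently of $l$. At the endpoint $\mathsf r$ is close to $1$, so $|F_1|\ge c|F|$. Now \eqref{e:tail} gives the asymptotics in (2). Finally, $\varphi_u(w)$ is the constant ratio of the two solutions along this curve. \qed

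\section{Strong anti-chiral tunneling}\label{a:strong}

In this appendix $\vartheta=0$, so that $K_0=K_0^\pm$ and $A=A_\pm$ are real.

\subsection{Proof of Proposition \ref{p:tunnel} in case (III)}\label{aa:III}
The eigenvalues of $A$ are $\mu_\pm=\frac\alpha2(1-\tau)\pm\sfd$, where $4\sfd^2=(1+\tau)^2(\alpha^2-4s(1-s)\lambda^2)$ has a simple zero $s_*\in(0,\frac12)$. We take $\sfd>0$ before $s_*$ and $\Im\sfd>0$ after it. Since $A_{12}=\lambda\ne0$, there is a smooth real invertible $B(s)$ with
\[
B^{-1}AB=\tfrac\alpha2(1-\tau)+\begin{pmatrix}0&1\\ \sfd^2&0\end{pmatrix}.
\]
Let $d_n=|n-s_*N|$ and fix a large $C_0$. For $n\ge s_1N$ we replace $\mu_1$ by $|\mu_+|$ in $\varpi_n$, and use the frames
\[
G_n=|\sfd|^{-1/2}B\begin{pmatrix}1&1\\ \sfd&-\sfd\end{pmatrix}\ \text{ if }d_n\ge C_0N^{1/3},\qquad G_n=B\diag(N^{1/6},N^{-1/6})\ \text{ otherwise}.
\]
Then $\chi_n=(\hat A_n+\cO(\eta_n\jj))\chi_{n-1}$, where
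\[
\hat A_n=|\mu_+|^{-1}G_n^{-1}AG_{n-1},\qquad\eta_n=\big(N\max(d_n,N^{1/3})\big)^{-1/2}.
\]
In the outer zone,
\[
\hat A_n=|\mu_+|^{-1}\diag(\mu_+,\mu_-)\Big(1+\frac{\sfd'}{2N\sfd}\sigma_1+\cO(d_n^{-2}+\eta_n)\Big).
\]
The off-diagonal term is $\cO(1/d_n)$, and the gap between the eigenvalues is of order $(d_n/N)^{1/2}$. A correction of $G_n$ by a factor $1+\cO(N^{1/2}d_n^{-3/2})$ removes this term and leaves errors $\cO(N^{1/2}d_n^{-5/2}+\eta_n)$. The first of these errors sums to $\cO(C_0^{-3/2})$. The inner zone consists of $\cO(N^{1/3})$ steps $1+\cO(N^{-1/3})$, and the two changes of frame are bounded with bounded inverses. Since $\sum\eta_n\le C$, the shrinking weights of Lemma \ref{l:end} show that $\chi_n$ is bounded in every norm for $s_1N\le n\le N/2$.

Over a window $|s-s_*|\le\delta$ we have $\sum\eta_n=\cO(\sqrt\delta)$. So $\chi$ is carried across the window by the product of the $\hat A_n$, up to $\cO(\sqrt\delta)$. As $A$ is real, this product maps $(1,0)^t$ to $(z_N,\bar z_N)^t+o(1)$, where $z_N$ does not depend on $E$ or $\ell$. Moreover $1/C\le|z_N|\le C$, uniformly in small $\delta$. Indeed, the first component stays close to $1$ until the inner zone, and the remaining product has a bounded inverse.

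Before the window, Lemma \ref{l:end} applies. After it, \eqref{e:chi} holds with leading term $\diag(e^{ix},e^{-ix})$, where $x=\arg\mu_+\in(0,\frac\pi2)$ for $s<\frac12$. The off-diagonal and alternating terms oscillate with ratios $e^{\pm2ix}$, $-1$ or $-e^{\pm2ix}$. These differ from $1$ for $s<\frac12$, so by summation by parts those terms contribute $o(1)$. The remaining diagonal generators are $\cO(|s-s_*|^{-1/2})$ in $\mathfrak g$, hence integrable. Letting $\delta\to0$ slowly with $N$, we obtain
\[
\chi_{N/2}=\big(z_N\,g_+c_u^N,\ \bar z_N\,g_-c_u^N\big)+o(1),\qquad g_\pm\in\mathcal G.
\]
The same holds for $\tilde\chi$, with the same $z_N$.

It remains to follow the dependence on $j$ and $\ell$. Let $\hat\mu_\pm(\xi,\xi')$ be the eigenvalues of $\diag(\xi,\xi')^{-1}K_0$. Up to terms free of $j$ and $\ell$, the generator of $g_\pm$ on $[s_*,\frac12]$ is
\[
\zeta\,\partial_\xi\log\hat\mu_\pm+(i\sqrt3\ell-\zeta)\,\partial_{\xi'}\log\hat\mu_\pm,\qquad(\xi,\xi')=(s,s-1).
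\]
Let $I_\pm$ and $I'_\pm$ be the integrals of the two derivatives over $[s_*,\frac12]$. Up to a common scalar,
\[
g_\pm f=e^{i\sqrt3\ell I'_\pm}m_\pm(Y)f(b_\pm Y),\qquad b_\pm=b_0e^{i\sqrt3(I_\pm-I'_\pm)}=\tilde b_\pm,
\]
where $m_\pm$ has no zeros and does not depend on $\ell$. By \eqref{e:wedge}, $\Phi/(N\varpi_{N/2}^2|z_N|^2)$ is, up to $o(1)$, a non-zero multiple of the difference of the two integrals
\[
\oint(\tilde g_\mp c^N_{\tilde u})(-1/Y)\,(g_\pm c^N_u)(Y)\,Y^{-\ell-1}dY .
\]
After the substitution $Y\mapsto Y/b_\pm$, both have the form $\mathcal I_\ell$ with $b=-b_+b_-$. Their weights are $e^{i\sqrt3\ell(I_\pm-I'_\mp)}\mathfrak m^\pm(Y)$, with $\mathfrak m^\pm$ zero-free and independent of $\ell$. The quotient of the two exponentials is
\[
\exp\Big(i\sqrt3\,\ell\,\big[\log(\mu_+/\mu_-)\big]_{s_*}^{1/2}\Big)=e^{-\sqrt3\pi\ell}.
\]
Thus $\mathfrak m_\ell=\mathfrak m^--e^{-\sqrt3\pi\ell}\mathfrak m^+$ has the required properties. \qed

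\subsection{Equal tunneling strengths}

\begin{prop}\label{p:IV}
In case (IV), \eqref{e:goal} holds with $\ell=0$ or $\ell=2$.
\end{prop}

\begin{proof}
Now $K_0=\alpha(1,1)^t(1,1)$ has rank one. Put
\[
x_n=(1,1)\psi_n,\qquad\nu=n-N/2,\qquad\kappa_0=i\sqrt3\ell-E,\qquad\kappa_1=3\alpha .
\]
The entries of $S=S_n$ satisfy $S_{11}+S_{22}-S_{12}-S_{21}=-E-3\alpha\sfh_n$. Expanding \eqref{e:M} for $N/4\le n\le3N/4$, we find
\begin{equation}\label{e:IV}
x_n=\frac\alpha{n(N-n)}\Big(2\nu+\kappa_0-\kappa_1\sfh_n+\frac\nu N\big(\mathcal W(s)+\ep\mathcal W'(s)\big)+\cO(\jj^2/N)\Big)x_{n-1}.
\end{equation}
Here $\mathcal W,\mathcal W'$ are smooth with values in $\mathfrak g$, and the coefficient of $j$ in $\mathcal W$ is imaginary. Since
\[
|(1,1)Z_n^{-1}(1,1)^t|\le\frac{|2\nu+i\sqrt3\ell|}{n(N-n)},
\]
the operator in brackets has norm at most $2|\nu|+C_\rho$.

Divide $x_n$ by $\varpi_{N/4}$ and by the product of the factors $\alpha\max(2|\nu|,1)/(n(N-n))$. The result is $\cO(N^{C_\rho})$ in each norm. As in \eqref{e:interp}, we may therefore replace $\jj^4$ by $N^{1/8}$ in error terms, up to $\cO(N^{-\infty})$. From now on we estimate in $\|\cdot\|_0$ only. We omit scalar factors common to all entries of $\cT_0$; their product is at least $C^{-N}N^{-N}$ in modulus. Let $J=2\lfloor\sqrt N\rfloor$.

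\emph{The range $\nu<-J$.} Since $\sfh_n+\sfh_{n-1}=2\cos y$, two steps of \eqref{e:IV} give
\[
1+\frac{\kappa_0-\kappa_1\cos y}\nu+\frac{\mathcal W}N+\cO(\jj^4\nu^{-2}).
\]
With $\varsigma=\frac12-s$, we compare this with the evolution in $s$ generated by $(\kappa_1\cos y-\kappa_0)/(2\varsigma)+\mathcal W/2$. Its norm from $\varsigma'$ to $\varsigma<\varsigma'$ is at most $C(\varsigma'/\varsigma)^{(\kappa_1-\Re\kappa_0)/2}$. By Duhamel's formula, the error relative to this bound is $\cO(N^{1/8}/J)$.

Conjugation by $\varsigma^{\kappa_1\cos y/2}$ has norm $\cO(|\log\varsigma|)$ on $\mathfrak g$. So the evolution equals $\varsigma^{(\kappa_0-\kappa_1\cos y)/2}$ times an element of $\mathcal G$ that converges at the rate $\varsigma|\log\varsigma|$. Together with Lemma \ref{l:end} for $s_1=\frac14$, this gives
\[
x_{N/2-J-1}=(N/J)^{\kappa_1(\cos y-1)/2}f_u+\cO(N^{-\delta}),\qquad f_u=g_*\big(c_u(t_N\,\cdot)\big),
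\]
where $g_*\in\mathcal G$ is independent of $N$ and $\ell$. The same holds for $\tilde x$, with a function $\tilde f_{\tilde u}$.

\emph{The range $|\nu|\le J$.} Here $x_{N/2+J}=\Pi\,x_{N/2-J-1}+\cO(N^{-\delta})$, where
\[
\Pi=\frac1{(2^JJ!)^2J^{\kappa_1}}\prod_{\nu=-J}^J(2\nu+\kappa_0-\kappa_1\sfh_n)
\]
and later factors stand on the left. Indeed, the product of the bounds $|2\nu+\kappa_0|+\kappa_1$ is at most a constant times the normalization, and each of the $2J+1$ steps has relative error $\cO(N^{-7/8})$.

On pairs $(f(y),f(y+\pi))$, the operator $\sfh_n$ acts as $\cos y\,\sigma_3+(-1)^\nu\sin y\,\sigma_2$. Write the lower left entry of $\Pi$ as $J^{\kappa_1(\cos y-1)}v_J(y)$. Then $v_J$ is odd, and by the two-step expansion it is uniformly bounded in the complex disc $|y|<1$. With $x_\pm=(\kappa_0\pm\kappa_1)/2$,
\begin{align*}
v_J'(0)&=\frac{-i\kappa_1}{J!^2J^{\kappa_1}}\sum_{|\nu|\le J}(-1)^\nu\prod_{-J\le l<\nu}(l+x_-)\prod_{\nu<l\le J}(l+x_+)\\
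&=\frac{-i\kappa_1}{J!^2J^{\kappa_1}}\sum_{|\nu|\le J}\frac{\Gamma(J+1-x_-)\,\Gamma(J+1+x_+)}{\Gamma(1-\nu-x_-)\,\Gamma(1+\nu+x_+)}\ \longrightarrow\ \frac{-i\,2^{\kappa_1}}{\Gamma(\kappa_1)}\neq0 .
\end{align*}
We used the bilateral binomial formula $\sum_{\nu\in\ZZ}\binom{\kappa_1}{x+\nu}=2^{\kappa_1}$, valid for $\kappa_1>0$ and $x\in\CC$. It follows by Fourier inversion from Cauchy's integral
\[
\binom{\kappa_1}x=\frac1{2\pi}\int_{-\pi}^\pi\big(2\cos\tfrac y2\big)^{\kappa_1}e^{i(\kappa_1/2-x)y}dy .
\]

\emph{The flux.} Evaluate \eqref{e:flux} at $n=N/2+J+1$. Its first term is
\[
-\alpha\sum_j(-1)^j\tilde x_{N/2-J-1}(j-\ell)\,x_{N/2+J}(j),
\]
and by \eqref{e:M} its second term is $\cO(N^{-2})$ in our normalization. Both $x_{N/2-J-1}$ and $\tilde x_{N/2-J-1}$ concentrate at $y=0$, while $(-1)^j$ translates $y$ by $\pi$. So the diagonal entries of $\Pi$ contribute $\cO(N^{-\delta})$. With $\sfL=\kappa_1\log N$, the normalized entries of $\cT_0$ are therefore
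\[
\int_{-1/2}^{1/2}e^{\sfL(\cos y-1)}v_J(y)f_u(y)\tilde f_{\tilde u}(-y)e^{-i\ell y}dy+\cO(N^{-\delta}).
\]

\emph{The determinant.} Since $u\mapsto c_u$ is injective, we can choose a sequence of $N$ along which $t_N$ converges and the Wronskians of the $f_u$ and of the $\tilde f_{\tilde u}$ at $y=0$ have non-zero limits. By Andr\'eief's identity, the determinant of the matrix of integrals is
\[
\int_{[-1/2,1/2]^r}H(y)\prod_{a<a'}(y_a-y_{a'})^2\prod_ay_a\,e^{\sfL(\cos y_a-1)}dy .
\]
Here $H$ is symmetric, holomorphic and uniformly bounded near $0$, and $H(0)$ has a non-zero limit. As $v_J(y)/y$ is even,
\[
H(y)/H(0)=1+(\xi_N-i\ell)\textstyle\sum_ay_a+\cO(|y|^2),
\]
where $\xi_N$ does not depend on $\ell$ and converges to some $\xi$. Heine's formula for the monic Hermite polynomial $\mathrm{He}_r$ gives
\[
\int_{\RR^r}\prod_{a<a'}(y_a-y_{a'})^2\prod_ay_ae^{xy_a-y_a^2/2}dy=C_re^{rx^2/2}\,\mathrm{He}_r(x),\qquad C_r>0 .
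\]
After rescaling $y$ by $\sfL^{-1/2}$, the determinant thus equals
\[
C_rH(0)\,\sfL^{-r(r+1)/2}\Big(\mathrm{He}_r(0)+\mathrm{He}_r'(0)(\xi_N-i\ell)\sfL^{-1/2}+\cO(\sfL^{-1})\Big).
\]
Choose $\ell\in\{0,2\}$ with $i\ell\neq\xi$. The zeros of $\mathrm{He}_r$ are simple, so the determinant is bounded below by a negative power of $\log N$. The errors $\cO(N^{-\delta})$ do not affect this bound, and \eqref{e:goal} follows.
\end{proof}

\end{document}
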